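\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Arbitrary supports and exact catalysis]{Matrix majorization with arbitrary supports and exact catalysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that strict inequalities between multivariate R\'enyi divergences imply majorization of statistical experiments in large samples, with no assumption on supports or sample spaces. For arbitrary finite experiments this determines the optimal conversion rate. It also shows that the non-strict inequalities are necessary and sufficient for conversion with $o(n)$ additional samples.

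We then give necessary and sufficient conditions for exact catalytic majorization of matrices with positive entries, for any number of hypotheses and with no genericity assumption. The conditions are lexicographic refinements of the R\'enyi inequalities. Some such refinement is unavoidable: with three hypotheses, both catalytic and large-sample majorization can depend on whether a parameter is rational.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{statistical experiment} with $d$ hypotheses is a tuple $P=(p_1,\dots,p_d)$ of probability measures on one sample space. Following Blackwell \cite{Bl}, $P$ \emph{majorizes} $Q$, written $P\succeq Q$, if one Markov kernel takes every $p_k$ to $q_k$. On finite sample spaces this is \emph{matrix majorization} \cite{Da}. Write $P\boxtimes R$ for the independent product and $P^n$ for the $n$-th power. Then $P$ majorizes $Q$ \emph{in large samples} if $P^n\succeq Q^n$ for all large $n$. For matrices with positive entries, $P$ majorizes $Q$ \emph{catalytically} if $P\boxtimes R\succeq Q\boxtimes R$ for some stochastic matrix $R$ with positive entries. The first relation implies the second, but not conversely \cite{FDY}.

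Mu, Pomatto, Strack and Tamuz \cite{MPST} characterized large-sample majorization of generic pairs for $d=2$ by R\'enyi divergences; their Appendix J treats unbounded experiments. For general $d$, Farooq, Fritz, Haapasalo and Tomamichel \cite[Theorem 19]{FFHT} proved that strict inequalities between multivariate R\'enyi divergences and their limits suffice, provided that the experiments are finite and the columns of each have a common support. Verhagen, Tomamichel and Haapasalo \cite{VTH} treated two further patterns, both with intersecting supports: either no support of $P$ contains another, or the last one strictly contains all others and there are no other inclusions. Haapasalo \cite{Ha} treated standard Borel spaces when all likelihood ratios are bounded.

These results leave ties between divergences undecided. The ties matter: Balsubramani \cite{Ba} and Liu \cite{Li} showed that the conjecture of \cite{MPST}, which permits some of them, fails for $d=3$. For catalytic majorization of probability vectors, Klimesh \cite{Kl} and Turgut \cite{Tu} found an exact criterion. For general $d$, the necessary and sufficient conditions in \cite[Theorem 22]{FFHT} allow an arbitrarily small error.

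Informally, our results are the following.
\begin{itemize}
\item \textbf{Large-sample majorization needs no support assumption.} Theorem~\ref{thm:LS} applies to every support pattern and to arbitrary measurable spaces. It contains the large-sample theorems of \cite{FFHT,VTH,Ha}. Corollary~\ref{cor:rate} gives the optimal rate for every pair of finite experiments.
\item \textbf{Exact catalytic majorization has a complete criterion.} Theorem~\ref{thm:cat} decides all ties in the setting of \cite{FFHT}. Each tie glues some hypotheses together, and this makes further inequalities necessary. The resulting lexicographic tests are also sufficient.
\item \textbf{No exact criterion has the classical form.} For $d\ge3$, neither relation can be described by a first-order condition on R\'enyi divergences (Corollary~\ref{cor:nodef}).
\end{itemize}

The proof of Theorem~\ref{thm:LS} constructs the kernel directly. Large deviations were used for $d=2$ and for vectors in \cite{MPST,AN}, and the first step of our proof is a form of the multidimensional stochastic dominance studied in \cite{Fr1}. The proof of Theorem~\ref{thm:cat} borrows two ideas. One is the passage to total orders and their real, tropical and infinitesimal parts, from Fritz's Vergleichsstellens\"atze \cite{Fr2} (see also \cite{BSS}). The other is the recursion over faces in Handelman's work on polynomials with a nonnegative multiple \cite{Han}.

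Section~\ref{sec:pre} collects notation and known facts. Section~\ref{sec:LS} treats large samples and Section~\ref{sec:cat} treats catalysis. Section~\ref{sec:end} states what remains open.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic notation}
Logarithms are natural, $[d]=\{1,\dots,d\}$, and $\Delta(C)$ is the set of probability vectors on $C$. We identify $p_k$ with its density with respect to $\mu=\sum_kp_k$ on the sample space $X$. For $Q$ we write $q_k,\nu,Y$. The rows of a finite experiment are vectors in $\R_+^d$, and they are multiplied entrywise. We write $D_1$ for the Kullback--Leibler divergence.

In any dimension $m$, let $A_+=\Delta([m])$. Let $A_-$ consist of the vectors with sum $1$ and exactly one positive entry, and $B_-$ of those with sum $0$ and at most one positive entry. The basis vectors $e_k$ lie in both $A_+$ and $A_-$.

\subsection{Multivariate divergences}
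For $\emptyset\ne C\subseteq[d]$ and $\alpha\in\Delta(C)$, put $X_C=\{p_k>0\ \forall k\in C\}$ and, as in \cite{VTH},
\[
D_{\alpha,C}(P)=-\log\int_{X_C}\prod_{k\in C}p_k^{\alpha_k}\,d\mu .
\]
For a random variable $Z$, let $M_\lambda(Z)=\lambda^{-1}\log\E e^{\lambda Z}$, with $M_0(Z)=\E Z$ and $M_\infty(Z)=\operatorname{ess\,sup}Z$. Put $L_{k\ell}=\log(p_k/p_\ell)$, which takes values in $(-\infty,\infty]$ under $p_k$. For $\gamma\in\Delta([d]\setminus\{k\})$ and $\lambda\in[0,\infty]$, with the convention $0\cdot\infty=0$, let
\[
D_{k,\gamma,\lambda}(P)=M_\lambda\Big(\sum_\ell\gamma_\ell L_{k\ell}\Big)\quad\text{under }p_k .
\]
Let $\cD$ consist of these two families. Its members take values in $[0,\infty]$, are additive under $\boxtimes$, and are monotone under $\succeq$ by Jensen's inequality. For uniform supports its nonzero members are, up to positive factors, the quantities of \cite{FFHT}: the first family corresponds to $A_+$, the second to $e_k+\lambda(e_k-\gamma)\in A_-$, and $\lambda=0,\infty$ give the derivations and the tropical divergences.

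\begin{definition}\label{def:dom}
Let $N_k=\{\ell\ne k:p_k\ll p_\ell\}$. Call $D_{\alpha,C}$ \emph{singular for $P$} if $\mu(X_C)=0$, and $D_{k,\gamma,\lambda}$ \emph{singular for $P$} if $\supp\gamma\not\subseteq N_k$. We say that $P$ \emph{strictly dominates} $Q$ if every $D\in\cD$ that is not singular for $P$ satisfies
\[
D(P)>D(Q)\qquad\text{or}\qquad D(P)=D(Q)=0 .
\]
\end{definition}

A singular $D$ has $D(P)=\infty$, and for finite $P$ the converse holds.

\subsection{Known facts}
Let $r$ be a nonnegative vector on a finite set $X$. By the method of types \cite{CT}, there are at most $(n+1)^{|X|}$ types $s$ of length $n$, and the class $T_s$ of sequences of type $s$ satisfies
\begin{equation}\label{eq:types}
(n+1)^{-|X|}e^{-nD_1(s\|r)}\le r^{\otimes n}(T_s)\le e^{-nD_1(s\|r)} .
\end{equation}
The Gibbs variational formula gives, for finite $P$ (normalized or not) and for $Z$ a function on the support of a probability vector $p$,
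\begin{equation}\label{eq:var}
\begin{aligned}
D_{\alpha,C}(P)&=\min_{s\in\Delta(X_C)}\sum_k\alpha_kD_1(s\|p_k),\\
M_\lambda(Z)&=\max_{s\in\Delta(\supp p)}\big(\E_sZ-\lambda^{-1}D_1(s\|p)\big)\qquad(0<\lambda\le\infty).
\end{aligned}
\end{equation}
We also use the following.
\begin{enumerate}[label=(F\arabic*)]
\item For nonnegative matrices, $P\succeq Q$ if and only if, for every sublinear function on $\R^d$, its sum over the rows of $P$ is at least its sum over the rows of $Q$ \cite{Bl,Da}.
\item If $U,W$ are stochastic matrices with positive entries and $U$ has distinct columns, then $U^n\succeq W$ for some $n$ \cite[Lemma 12]{FFHT}.
\item If $\sum_i\alpha_i=1$, then $h^\alpha=\prod_ih_i^{\alpha_i}$ is convex on $\R_{>0}^m$ only if $\alpha\in A_-$, and concave only if $\alpha\in A_+$ \cite[proof of Proposition 13]{FFHT}.
\end{enumerate}

\section{Majorization in large samples}\label{sec:LS}

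\subsection{A one-shot criterion}
In the next lemma, condition (i) says that each small row can be hidden inside $Q$. Condition (ii) says that the rest of $Q$ can be filled in exactly. Rows are regarded as labelled objects.

\begin{lemma}\label{lem:glue}
Let $P$ be a finite experiment with rows $z^1,\dots,z^d,w^1,\dots,w^m$, where the $z^k$ are linearly independent and the $w^i$ are nonzero. Let $Q$ have densities $q_k$ with respect to a finite measure $\nu$. Then $P\succeq Q$ if the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\int\min_{k\in\supp w^i}(q_k/w^i_k)\,d\nu\ge2m$ for every $i$.
\item For each $k$, one can measurably assign a row $x^k(y)$ of $P$ with $x^k_k(y)>0$ to each $y$ with $q_k(y)>0$, so that
\[
\frac{x^k_\ell(y)}{x^k_k(y)}\le\frac{q_\ell(y)}{2d\,q_k(y)}\quad(\ell\ne k),
\qquad
\sum_{k\in\supp w^i}\frac{q_k\{x^k=w^i\}}{w^i_k}\le1\quad(i\le m).
\]
\end{enumerate}
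\end{lemma}

\begin{proof}
Normalizing the integrand in (i) gives a probability density $f_i$ with $w^i_\ell f_i\le q_\ell/2m$ for all $\ell$. For $\theta\in[0,1]^m$ and $y\in Y$, put $J=\{k:q_k(y)>0\}$ and consider the vector equation
\begin{equation}\label{eq:fill}
\sum_i\theta_if_i(y)\,w^i+\sum_{k\in J}c_k(y)\frac{q_k(y)}{x^k_k(y)}\,x^k(y)=q(y).
\end{equation}
Coordinates outside $J$ vanish on both sides. Dividing coordinate $\ell\in J$ by $q_\ell(y)$ gives a system $c=\rho-Ec$, where $\rho\in[\frac12,1]^J$ and $E$ has entries in $[0,\frac1{2d}]$. The right side is a contraction of $[0,1]^J$. So there is a unique solution in $[0,1]^J$, measurable in $y$ and affine in $\theta$.

To a row $x$ attach the measure with density $\sum_{k:\,x^k(y)=x}c_k(y)q_k(y)/x_k$, and let $U_x(\theta)$ be its mass. By (ii), $U_{w^i}(\theta)\in[0,1]$. Brouwer's theorem gives $\theta$ with $\theta_i=1-U_{w^i}(\theta)$ for all $i$. Adding $\theta_if_i$ to the density attached to $w^i$ now makes it a probability density.

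By \eqref{eq:fill}, the resulting kernel takes $P$ to $Q$. Integrating \eqref{eq:fill} and using the column sums of $P$ gives $\sum_kU_{z^k}z^k=\sum_kz^k$. Hence $U_{z^k}=1$, and the kernel is Markov.
\end{proof}

\subsection{Reduction to finite data}

\begin{lemma}\label{lem:red}
Suppose that $P$ has distinct columns and strictly dominates $Q$. Then there are a finite $P'\preceq P$ with distinct columns and the same sets $N_k$, and finitely valued measurable maps $V_k:\{q_k>0\}\to\R^{N_k}$ with $V_{k\ell}\ge\log(q_k/q_\ell)$ almost everywhere, such that:
\begin{enumerate}[label=(\alph*)]
\item $D_{k,\gamma,\lambda}(P')>M_\lambda(\gamma\cdot V_k)$ for all $\gamma\in\Delta(N_k)$ and $\lambda\in[0,\infty]$, with the right side taken under $q_k$;
\item whenever $D_{\alpha,C}(P')<\infty$, either $D_{\alpha,C}(P')>D_{\alpha,C}(Q)$ or both vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the columns are distinct, $D_{k,\gamma,\lambda}(P)>0$. Moreover, $D_{\alpha,C}(P)=0$ only in the \emph{exceptional} cases $\alpha=e_k$, $C\subseteq N_k\cup\{k\}$.

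Let $P_j$ record the support of the vector $p(x)$ and the dyadic cube of side $2^{-j}$ containing it. The densities of $P_j$, pulled back to $X$, converge to those of $P$ and have the same supports almost everywhere. So the singular divergences are the same for $P_j$ and $P$, and $P_j$ eventually has distinct columns. For nonsingular $D$, the values $D(P_j)$ increase to $D(P)$. This follows from monotonicity together with bounded convergence for the first family, Fatou's lemma for $\lambda<\infty$, and $M_\infty=\sup_{\lambda<\infty}M_\lambda$.

For $\ell\in N_k$, strict dominance gives $D_{k,e_\ell,\infty}(Q)<\infty$. Thus $L'_{k\ell}=\log(q_k/q_\ell)$ is essentially bounded above, and
\[
V^j_{k\ell}=\max\{-j,\,2^{-j}\lceil2^jL'_{k\ell}\rceil\}
\]
is finitely valued outside a null set. The numbers $M_\lambda(\gamma\cdot V^j_k)$ decrease to $D_{k,\gamma,\lambda}(Q)$. For $\lambda<\infty$ this is monotone convergence. For $\lambda=\infty$, note that wherever a coordinate in $\supp\gamma$ equals $-j$, the value $\gamma\cdot V_k^j$ is at most a constant minus $j\min_{\ell\in\supp\gamma}\gamma_\ell$.

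For each $j$, both sides of (a) are continuous in $(\gamma,\lambda)$. So the open sets on which (a) holds increase with $j$ and cover the compact set $\Delta(N_k)\times[0,\infty]$. Hence (a) holds for all $j$ from some $j_0$ on.

For (b), fix $C$ with $\mu(X_C)>0$. Near an exceptional point write $\alpha=(1-t)e_k+t\gamma$ with $\gamma\in\Delta(C\setminus\{k\})$. Taylor expansion and Jensen's inequality give, uniformly in $\gamma$,
\[
D_{\alpha,C}(P_{j_0})=tD_{k,\gamma,0}(P_{j_0})+O(t^2),\qquad D_{\alpha,C}(Q)\le tD_{k,\gamma,0}(Q).
\]
By (a), condition (b) therefore holds on a fixed open neighbourhood of the exceptional points for all $j\ge j_0$. On the rest of $\Delta(C)$, the same compactness argument applies.
\end{proof}

\subsection{Sufficient conditions and the optimal rate}

\begin{theorem}\label{thm:LS}
Let $P,Q$ be experiments on arbitrary measurable spaces. If $P$ strictly dominates $Q$, then $P^n\succeq Q^n$ for all sufficiently large $n$. Conversely, if $P^n\succeq Q^n$ for some $n\ge1$, then $D(P)\ge D(Q)$ for all $D\in\cD$.
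\end{theorem}

\begin{proof}
The converse follows from additivity and monotonicity. If $p_k=p_\ell$, strict dominance forces $q_k=q_\ell$, and we delete one of these hypotheses. By Lemma~\ref{lem:red}, we may then assume that $P$ is finite, has distinct columns, and satisfies (a) and (b). Let $X_k=\supp p_k$, and let $v_k$ be the law of $V_k$ under $q_k$. We verify Lemma~\ref{lem:glue} for a coarse-graining of $P^n$ and for $Q^n$.

\emph{Step 1: matching types.} By (a) at $\lambda=0$, there is $\kappa>0$ with $\E_{v_k}V_{k\ell}<\E_{p_k}L_{k\ell}-2\kappa$ for all $k$ and all $\ell\in N_k$. Call $t\in\Delta(\supp v_k)$ \emph{large} if $\E_tV_{k\ell}\ge\E_{p_k}L_{k\ell}-2\kappa$ for some $\ell\in N_k$. The large $t$ form a compact set not containing $v_k$. For such $t$, put
\[
g(t)=\max_{s\in\Delta(X_k)}\min\Big\{D_1(t\|v_k)-D_1(s\|p_k),\ \min_{\ell\in N_k}(\E_sL_{k\ell}-\E_tV_{k\ell})\Big\}.
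\]
By the minimax theorem, $g(t)$ is the minimum over $a\in[0,1]$ and $\gamma\in\Delta(N_k)$ of
\[
\max_s\Big[(1-a)\big(D_1(t\|v_k)-D_1(s\|p_k)\big)+a\,\gamma\cdot(\E_sL_k-\E_tV_k)\Big].
\]
For $a=0$ this equals $D_1(t\|v_k)>0$. For $a>0$ and $\lambda=a/(1-a)$, it is at least $a(D_{k,\gamma,\lambda}(P)-M_\lambda(\gamma\cdot V_k))>0$, by \eqref{eq:var} and (a).

Since $g$ is continuous, $g\ge2\eps$ for some $\eps>0$, uniformly in $k$. By uniform continuity, once $n$ is large, each large $t$ has a type $s=s(k,t)$ of length $n$ with support exactly $X_k$ such that
\begin{equation}\label{eq:match}
D_1(s\|p_k)\le D_1(t\|v_k)-\eps,\qquad \E_sL_{k\ell}\ge\E_tV_{k\ell}+\eps\quad(\ell\in N_k).
\end{equation}

\emph{Step 2: the rows.} Choose $\eta\in(0,\eps)$ so small that the sets $S_k=\{s:D_1(s\|p_k)\le\eta\}$ are disjoint, and every $s\in S_k$ has support $X_k$ and satisfies $\E_sL_{k\ell}\ge\E_{p_k}L_{k\ell}-\kappa$ for $\ell\in N_k$. Let $\xi^s$ be the sum of the rows of $P^n$ of type $s$. Define
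\[
z^k=(1-e^{-n\eta})\sum_{s\in S_k}\xi^s,\qquad
w^s=\begin{cases}e^{-n\eta}\xi^s&s\in\bigcup_kS_k,\\ \xi^s&\text{otherwise,}\end{cases}
\]
and discard zero rows. These rows form an experiment majorized by $P^n$. All entries of each $w^s$ are at most $e^{-n\eta}$. By the law of large numbers $z^k\to e_k$, so the $z^k$ are eventually independent.

\emph{Step 3: condition (ii).} Given $y\in Y^n$ with positive density under $q_k^{\otimes n}$, let $t$ be the type of $(V_k(y_1),\dots,V_k(y_n))$. Set $x^k(y)=w^{s(k,t)}$ if $t$ is large, and $x^k(y)=z^k$ otherwise.

If $\ell\notin N_k\cup\{k\}$, then $x^k_\ell(y)=0$, since every sequence used contains every symbol of $X_k$. If $\ell\in N_k$, then $\xi^s_\ell/\xi^s_k=e^{-n\E_sL_{k\ell}}$ for the types used. Hence, almost everywhere,
\[
\frac{x^k_\ell(y)}{x^k_k(y)}\le e^{-n\min\{\eps,\kappa\}}e^{-n\E_tV_{k\ell}}\le e^{-n\min\{\eps,\kappa\}}\frac{q_\ell^{\otimes n}(y)}{q_k^{\otimes n}(y)} .
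\]
By \eqref{eq:types} and \eqref{eq:match}, each large pair $(k,t)$ contributes at most $(n+1)^{|X|}e^{-n(\eps-\eta)}$ to the sum in (ii). There are polynomially many pairs, so (ii) holds for large $n$.

\emph{Step 4: condition (i).} By (b), $\max\{\eta,D_{\alpha,C}(P)\}>D_{\alpha,C}(Q)$ whenever $X_C\ne\emptyset$. Let $R$ be the finite nonnegative matrix obtained by integrating the vector with entries $2^{-j}\lfloor2^jq_k\rfloor$ over its level sets, and let $r_k$ be its columns. As $j\to\infty$, the values $D_{\alpha,C}(R)$ decrease to $D_{\alpha,C}(Q)$. By compactness we can fix $j$ and $\delta>0$ with
\[
\max\{\eta,D_{\alpha,C}(P)\}\ge D_{\alpha,C}(R)+2\delta\qquad\text{whenever }X_C\ne\emptyset .
\]
Let $w=w^s$ have support $C$, so that $s$ is supported in $X_C$. Write $w_k=e^{-na_k}$ for $k\in C$. Then $a_k\ge\max\{\eta,D_1(s\|p_k)\}$, so $\sum_k\alpha_ka_k\ge\max\{\eta,D_{\alpha,C}(P)\}$. The minimax theorem and \eqref{eq:var} give
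\[
\max_t\min_{k\in C}\big(a_k-D_1(t\|r_k)\big)=\min_{\alpha\in\Delta(C)}\Big(\sum_k\alpha_ka_k-D_{\alpha,C}(R)\Big)\ge2\delta,
\]
where $t$ ranges over distributions on the common support of the $r_k$, $k\in C$. Round $t$ to a type, losing at most $\delta$ uniformly in $w$. By \eqref{eq:types}, this type class alone contributes at least $e^{n\delta}/\mathrm{poly}(n)$ to the integral in (i). There are polynomially many rows, so (i) holds for large $n$.
\end{proof}

Let $r(P\to Q)$ be the supremum of the $r\ge0$ such that $P^n\succeq Q^{\lfloor rn\rfloor}$ for all large $n$.

\begin{corollary}\label{cor:rate}
Let $P$ be finite and $Q$ arbitrary. More generally, assume only that $D(P)=D(Q)=\infty$ occurs for no $D$ that is nonsingular for $P$. Then
\[
r(P\to Q)=\inf\Big\{\frac{D(P)}{D(Q)}:D\in\cD,\ D(P)<\infty,\ D(Q)>0\Big\}.
\]
In particular, $D(P)\ge D(Q)$ for all $D\in\cD$ if and only if there are integers $k_n=o(n)$ with $P^{n+k_n}\succeq Q^n$ for all large $n$.
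\end{corollary}

\begin{proof}
Additivity and monotonicity give $\le$. If $a,b$ are positive integers with $a/b$ below the infimum, then $P^b$ strictly dominates $Q^a$. So $P^{bn}\succeq Q^{an}$ for large $n$, and every rate below $a/b$ is achievable. Both conditions in the last sentence say that $r(P\to Q)\ge1$.
\end{proof}

\section{Exact catalytic majorization}\label{sec:cat}

\subsection{The algebra of rows}
In this section all matrices have positive entries. Let $G=\R_{>0}^d$, a group under entrywise multiplication, and identify scalars with constant vectors. Let $\cR$ be the real algebra spanned by symbols $[x]$, $x\in G$, subject to $[x][y]=[xy]$ and $[tx]=t[x]$ for $t>0$. One symbol from each ray gives a basis. The rays occurring in $E\in\cR$ are its \emph{atoms}. For a subgroup $\Gamma$ containing the scalars, $\cR(\Gamma)$ and $\cR_+(\Gamma)$ are the linear span and the convex cone generated by $\{[x]:x\in\Gamma\}$, and $\cR_+=\cR_+(G)$. We identify a matrix with the sum of its rows, so that $\boxtimes$ becomes multiplication.

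A \emph{merge} is an element
\[
m(x,y)=[x]+[y]-[x+y].
\]
Then $P\succeq Q$ if and only if $P-Q$ is a sum of merges. Indeed, a stochastic matrix splits rows proportionally and then adds them, and the converse follows from (F1).

For partitions of $[d]$, write $\pi\le\rho$ if $\rho$ is coarser than or equal to $\pi$. Let $H_\pi\subseteq G$ consist of the vectors that are constant on the blocks of $\pi$. We write $h_K$ for the value on a block $K$. A \emph{$\pi$-merge} is an $m(x,y)$ with $y/x\in H_\pi$. Let $C_\pi$ be the cone and $I_\pi$ the ideal spanned by the $\pi$-merges. Both decompose along the cosets of $H_\pi$. If $U\succeq W$ have all their rows in $H_\pi$, then $U-W\in C_\pi$.

Fix $a_\pi\in H_\pi\cap(0,1)^d$ with distinct values on distinct blocks, and put
\[
U_\pi=[a_\pi]+[1-a_\pi],\qquad u_\pi=U_\pi-1=m(a_\pi,1-a_\pi).
\]

A \emph{character} is a homomorphism $\chi:G\to\R_{>0}$ with $\chi(t)=t$ on scalars. It extends to an algebra homomorphism $\cR\to\R$. A \emph{direction} is a homomorphism $b:G\to\R$ vanishing on scalars. Neither is assumed continuous. We say that $\chi$ has \emph{$\pi$-exponent} $\alpha$ if $\chi(h)=\prod_Kh_K^{\alpha_K}$ on $H_\pi$, and that $b$ has \emph{$\pi$-exponent} $\beta$ if $b(h)=\sum_K\beta_K\log h_K$ on $H_\pi$. The partition $\pi\vee\alpha$ is obtained by uniting the blocks in $\supp\alpha$, and likewise $\pi\vee\beta$.

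\begin{lemma}\label{lem:alg}
\begin{enumerate}[label=(\roman*)]
\item $E\in I_\pi$ if and only if $\chi(E)=0$ for every character whose $\pi$-exponent is a basis vector.
\item Let $\rho$ be the coarsest common refinement of $\rho_1,\dots,\rho_r$. For each $\rho$-merge $m(x,y)$ there is $R\in\cR_+(H_\rho)$ with
\[
[x+y]R\,(u_{\rho_1}+\dots+u_{\rho_r})-m(x,y)\in C_\rho .
\]
\item There is $R_0\in\cR_+(H_\pi)$ such that, for all $h\in H_\pi\cap[1,2]^d$,
\[
R_0u_\pi-[h]u_\pi\in C_\pi,\qquad R_0-[h]\in C_\pi+\cR_+(H_\pi).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Such characters vanish on $\pi$-merges. Conversely, write $E=\sum_c[x^c]E_c$ with $E_c\in\cR(H_\pi)$ and the $x^c$ in distinct cosets. Apply the characters $x\mapsto x_kx^\beta$, where $\beta\in\R^d$ has sum zero on each block. Such $\beta$ separate the cosets, so linear independence of exponentials shows that all column sums of each $E_c$ vanish. The positive and negative parts of $E_c$ therefore merge into the same row, and $E_c\in I_\pi$.

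(ii) Write $m(x,y)=[x+y](W-1)$, where $W$ is stochastic with rows in $H_\rho$. The stochastic matrix $U=\frac1r\sum_iU_{\rho_i}$ has rows in $H_\rho$, and its columns from different blocks of $\rho$ are distinct. By (F2), $U^n-W\in C_\rho$ for some $n$. Take $R=\frac1r(1+U+\dots+U^{n-1})$.

(iii) The vectors $h$ and the rows of the stochastic matrices $W_h=\frac13([h]U_\pi+[3-h])$ lie in a fixed compact subset of $H_\pi$. In block coordinates, choose an invertible stochastic matrix $W$ with positive entries, so close to the identity that the cone generated by its rows contains this set. Then $W_h=TW$ with $T\ge0$, and comparing column sums shows that $T$ is stochastic. Thus
\[
3(W-1)-[h]u_\pi=3(W-W_h)+m(h,3-h)\in C_\pi .
\]
Applying (ii) to the merges making up $W-1$ gives the first claim. Also, $h$ is a combination of the rows of $W$ with bounded nonnegative coefficients. Adding a large multiple of $W$ to $R_0$ gives the second claim.
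\end{proof}

For a character $\chi$, define the linear functional $\chi_{k\ell}$ by $\chi_{k\ell}([x])=\chi(x)\log(x_k/x_\ell)$.

\begin{lemma}\label{lem:sign}
Let $g=m(x,y)$ be a $\pi$-merge and $h=y/x$.
\begin{enumerate}[label=(\roman*)]
\item Let $\chi$ have $\pi$-exponent $\alpha$. Then $\chi(g)\ge0$ if $\alpha\in A_-$, and $\chi(g)\le0$ if $\alpha\in A_+$. In both cases, equality holds exactly when $h$ is constant on $\supp\alpha$.
\item If $\chi$ has $\pi$-exponent $e_K$, $k\in K$ and $\ell\notin K$, then $\chi_{k\ell}(g)\ge0$, with equality exactly when $h_k=h_\ell$.
\item Let $b$ have $\pi$-exponent $\beta\in B_-$. If $h$ is constant on $\supp\beta$, then $b(x)=b(y)=b(x+y)$. Otherwise $b(x+y)<\max\{b(x),b(y)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $x=1$. For $\alpha\in A_+$, (i) is H\"older's inequality $1+h^\alpha\le(1+h)^\alpha$ with its equality case. For $\alpha\in A_-$ with $\alpha_K\ge1$, apply this inequality to the weighted geometric mean $h_K=(h^\alpha)^{1/\alpha_K}\prod_{J\ne K}h_J^{-\alpha_J/\alpha_K}$. Part (ii) is the log-sum inequality. For (iii), scale $\beta\ne0$ so that $\beta_K=1$, and put $\bar h=\prod_{J\ne K}h_J^{-\beta_J}$. Then
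\[
(1+h)^\beta\le\frac{1+h_K}{1+\bar h}\le\max\{1,h^\beta\},
\]
and equality throughout holds exactly when $h$ is constant on $\supp\beta$.
\end{proof}

\subsection{Lexicographic tests}
We build functions $\tau:\cR\to\{-1,0,1\}$ by two operations.

First, for linear functionals $\varphi_i$, let $\langle\varphi_1,\dots,\varphi_r,\tau\rangle(E)$ be the sign of the first nonzero number among $\varphi_1(E),\dots,\varphi_r(E),\tau(E)$, or $0$ if there is none.

Second, a direction $b$ splits $E$ into \emph{layers}, by grouping its atoms according to their \emph{level} $b(x)$. Let $\tau^b(E)$ be the value of $\tau$ on the highest layer on which $\tau$ is nonzero, or $0$ if there is none.

\begin{definition}\label{def:tests}
The families $\cT_\pi$ of \emph{tests} are the smallest ones that contain the zero function and obey these rules.
\begin{enumerate}
\item[(R)] Let $\chi$ have $\pi$-exponent $\alpha$ and let $\tau\in\cT_{\pi\vee\alpha}$. Then $\langle\chi,\tau\rangle\in\cT_\pi$ if $\alpha\in A_-$, and $\langle-\chi,\tau\rangle\in\cT_\pi$ if $\alpha\in A_+$.
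\item[(K)] Let $\chi$ have $\pi$-exponent $e_K$, let $k\in K$ and $\ell\notin K$, and let $\rho$ arise from $\pi$ by uniting the blocks of $k$ and $\ell$. If $\tau\in\cT_\rho$, then $\langle\chi,\chi_{k\ell},\tau\rangle\in\cT_\pi$.
\item[(T)] Let $b$ have $\pi$-exponent $\beta\in B_-$ and let $\tau\in\cT_{\pi\vee\beta}$. If $\beta=0$ or $\tau(1)=1$, then $\tau^b\in\cT_\pi$.
\end{enumerate}
We write $\cT$ for the family belonging to the partition into singletons.
\end{definition}

The first nontrivial step of a test in $\cT$ is one of the R\'enyi, Kullback--Leibler or tropical comparisons of \cite{FFHT}. The later steps break ties. As the partition coarsens, $H_\pi$ shrinks and more characters and directions become available.

An \emph{order} on a real vector space $V$ is given by a convex cone of elements $E\ge0$ that contains $E$ or $-E$ for every $E\in V$. An element is \emph{null} if both lie in the cone. We write $E>0$ if $E\ge0$ and $E$ is not null, and $|E|$ for the larger of $\pm E$. The order is \emph{$\Gamma$-invariant} if multiplication by each $[x]$, $x\in\Gamma$, preserves it.

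\begin{proposition}\label{prop:sound}
Every $\tau\in\cT_\pi$ is the sign function of a $G$-invariant order on $\cR$, and $\tau\ge0$ on $C_\pi$.
\end{proposition}

\begin{proof}
Use induction on the construction. Lexicographic combinations of orders are orders. Invariance is clear for (R) and (T). For (K), note that $\chi_{k\ell}([x]E)=\chi(x)\chi_{k\ell}(E)$ when $\chi(E)=0$.

Let $g$ be a $\pi$-merge. In (R) and (K), Lemma~\ref{lem:sign} shows that either the new functionals give $+1$, or they vanish and $g$ is a merge for the partition of the remaining test. In (T), either $g$ is a $(\pi\vee\beta)$-merge lying in one layer, or $\beta\ne0$ and the top layer of $g$ lies in $\cR_+\setminus\{0\}$. In the latter case $\tau(1)=1$ gives $\tau^b(g)=1$.
\end{proof}

\subsection{Necessary and sufficient conditions}
The induction needs the following setting. Fix $\pi$ and a subgroup $\Gamma\supseteq H_\pi$. In the \emph{balanced} case let $V=I_\pi\cap\cR(\Gamma)$, and in the \emph{unbalanced} case let $V=\cR(\Gamma)$. An order on $V$ is \emph{admissible} if it is $\Gamma$-invariant, the elements of $C_\pi\cap V$ are nonnegative, and $1\ge0$ in the unbalanced case.

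The \emph{labels} are the partitions $\rho\ge\pi$. In the unbalanced case there is one more label $\bot$, with $I_\bot=\cR$ and $u_\bot=1$. By Lemma~\ref{lem:alg}(ii), in an admissible order,
\begin{equation}\label{eq:univ}
E\in I_\rho\cap V\quad\Longrightarrow\quad|E|\le Ru_\rho\ \text{ for some }R\in\cR_+(\Gamma).
\end{equation}
Call $\rho$ \emph{null} if $u_\rho$ is null. Then all of $I_\rho\cap V$ is null. The one-block partition is always null. Call $\tau\in\cT_\pi$ \emph{relevant} if it vanishes on $I_\rho$ for every null label $\rho$ and, in the unbalanced case, $\tau(1)=1$.

\begin{proposition}\label{prop:complete}
Let $V$ carry an admissible order, and let $F\in V$ satisfy $\tau(F)\ge0$ for all relevant tests. Then $F>0$, or $F\in I_\rho$ for some null label $\rho$.
\end{proposition}

\begin{proof}
We use lexicographic induction on the number of blocks of $\pi$, then the case (balanced before unbalanced), then the number of atoms of $F$. Put $u=u_\pi$ in the balanced case and $u=1$ otherwise. We may assume $u>0$ and $F\ne0$. After multiplying $F$ by some $[x]$ and shrinking $\Gamma$, we may also assume that $1$ is an atom of $F$ and that $\Gamma$ is generated by $H_\pi$ and the atoms of $F$. This does not change the null labels.

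\smallskip
\emph{Descent.} It suffices to find a partition $\rho\ge\pi$ such that $F\in I_\rho$, every null label is $\ge\rho$, and $\rho\ne\pi$ in the balanced case.

To see this, restrict the order to $I_\rho\cap V$ and let $\tau\in\cT_\rho$ be relevant for the restriction. Go from $\pi$ to $\rho$ by successively uniting the blocks of two indices $k_i,\ell_i$. By (R),
\[
\tau'=\langle x_1,\ x_{k_1}^2/x_{\ell_1},\ \dots,\ x_{k_r}^2/x_{\ell_r},\ \tau\rangle\in\cT_\pi .
\]
This test satisfies $\tau'(1)=1$ and agrees with $\tau$ on $I_\rho$. So it is relevant, and $\tau(F)\ge0$. The induction hypothesis now applies.

\smallskip
\emph{Case 1: for every $x\in\Gamma$ there is $t>0$ with $[x]u\le tu$.}

By \eqref{eq:univ}, $\varphi(E)=\inf\{t:E\le tu\}$ is finite on $V$. It is a monotone linear functional with $\varphi(u)=1$, and $\varphi(E)>0$ implies $E>0$. Invariance gives
\[
\varphi([x]E)=\chi(x)\varphi(E),\qquad\text{where }\chi(x)=\varphi([x]u).
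\]
So $\chi$ is a homomorphism $\Gamma\to\R_{>0}$ fixing the scalars. By Lemma~\ref{lem:alg}(iii), it is bounded on $H_\pi\cap[1,2]^d$. It therefore has a $\pi$-exponent $\alpha$. Extend it to a character of $G$, using the divisibility of $\R_{>0}$.

\emph{Case 1a: $V$ is unbalanced, or $\alpha$ is not a basis vector.} Then $\varphi=c\chi$ on $V$ with $c\ne0$. In the unbalanced case $c=1$. Otherwise choose a $\pi$-merge $g\in V$ with $\chi(g)\ne0$ and use
\[
\varphi(E)\chi(g)=\varphi(Eg)=\chi(E)\varphi(g).
\]
Let $\epsilon$ be the sign of $c$. The function $\epsilon h^\alpha$ is homogeneous and subadditive, hence convex. By (F3), rule (R) applies to $\epsilon\chi$.

Put $\rho=\pi\vee\alpha$. For a null label $\rho'$ we have $\chi(u_{\rho'})=0$, so $\rho'\ge\rho$ by Lemma~\ref{lem:sign}(i). Hence $\langle\epsilon\chi,\tau\rangle$ is relevant whenever $\tau\in\cT_\rho$ vanishes on $I_\rho$. Taking $\tau=0$ gives $\varphi(F)\ge0$, and we are done if $\varphi(F)>0$. Otherwise take $\tau=\langle\pm\tilde\chi,0\rangle$, where the $\rho$-exponent of $\tilde\chi$ is a basis vector. This gives $\tilde\chi(F)=0$ for all such $\tilde\chi$. So $F\in I_\rho$ by Lemma~\ref{lem:alg}(i), and descent applies.

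\emph{Case 1b: $V$ is balanced and $\alpha=e_K$.} Choose $e\in\cR(H_\pi)$ with column sums $1$ on $K$ and $0$ elsewhere. For $E\in\cR(H_\pi)$, the element $e(E-\chi(E))$ has zero column sums and so lies in $V$. Define $\partial E=\varphi(e(E-\chi(E)))$. Then $\partial=\varphi$ on $I_\pi\cap\cR(H_\pi)$, and
\[
\partial(EE')=\chi(E')\,\partial E+\chi(E)\,\partial E'.
\]
Thus $\partial[h]=h_K\lambda(h)$ for a homomorphism $\lambda:H_\pi\to\R$ vanishing on scalars. The function $h_K\lambda(h)$ is homogeneous and subadditive, hence convex and continuous. It follows that $\lambda(h)=\sum_{J\ne K}\gamma_J\log(h_K/h_J)$ with $\gamma_J\ge0$. Pick $k\in K$ and $\ell_J\in J$. Then
\[
\varphi=\sum_{J\ne K}\gamma_J\chi_{k\ell_J}\quad\text{on }V,
\]
because both sides agree on $I_\pi\cap\cR(H_\pi)$ and scale by $\chi(x)$ under multiplication by $[x]$. Some $\gamma_J$ is positive, since $\varphi(u)=1$.

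For $\gamma_J>0$, let $\rho_J$ unite $K$ and $J$. By Lemma~\ref{lem:sign}(ii), every null label is $\ge\rho_J$. So $\langle\chi,\chi_{k\ell_J},\tau\rangle$ is relevant whenever $\tau\in\cT_{\rho_J}$ vanishes on $I_{\rho_J}$. Since $\chi(F)=0$, we get $\chi_{k\ell_J}(F)\ge0$ for these $J$. If one of these numbers is positive, then $F>0$. Otherwise $F\in I_{\rho_J}$ as in Case 1a, and descent applies.

\smallskip
\emph{Case 2: Case 1 fails.}

\emph{A direction and a valuation.} Preorder $\Gamma$ totally by declaring $x\preccurlyeq y$ if $[x]u\le[y]u$. As a monoid, $\Gamma$ is generated by the scalars, the box $H_\pi\cap[1,2]^d$, and a finite set. By Lemma~\ref{lem:alg}(iii), there are $x_0\in\Gamma$ and $c>0$ with $x\preccurlyeq cx_0$ on the box and on this finite set. Since Case 1 fails, $x_0$ exceeds every scalar. So every element of $\Gamma$ lies below a power of $x_0$. By H\"older's classical argument,
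\[
b(x)=\inf\{i/j:\ j\ge1,\ x^j\preccurlyeq x_0^i\}
\]
is a monotone homomorphism with $b(x_0)=1$. It vanishes on scalars and is bounded above on the box, so it has a $\pi$-exponent $\beta$. Extend it to a direction on $G$.

For $E\in V$ define
\[
v(E)=\inf\{b(x):x\in\Gamma,\ |E|\le[x]u\}\in[-\infty,\infty).
\]
Then $v(u)=0$, null elements have $v=-\infty$, and $v(E)$ is monotone in $|E|$. Also,
\[
v(E+E')\le\max\{v(E),v(E')\},\qquad v([x]E)=b(x)+v(E).
\]
If $v(E')<v(E)$, then $E+E'$ has the same sign and valuation as $E$.

\emph{Passing to $\cR(\Gamma)$ when $\beta\ne0$.} Put $V'=V$ if $\beta=0$, and $V'=\cR(\Gamma)$ otherwise. Suppose that $V'\ne V$. Choose a block $K$ with $\beta_K>0$, and let $h$ equal $2$ on $K$ and $1$ elsewhere. Then $0<b(1+h)<b(h)$. So the $\pi$-merge $m(h^{-1},1)$ has the form $1-r$, where all atoms of $r$ have negative level.

Pull back the order and $v$ along the map $V'\to V$, $E\mapsto(1-r)E$. On $V$ this changes neither $v$ nor the sign of any element with finite $v$; from here on we use only such signs. The element $1\in V'$ is positive with finite valuation. Indeed, $1-r\ge0$, and $(1-r)u$ is a combination of translates of $1-r$ that has valuation $0$.

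Thus, whenever $\beta\ne0$, each $[x]$ is positive with valuation $v(1)+b(x)$. A $\pi$-merge in $V$ cannot be negative, so $b(1+h)\le\max\{0,b(h)\}$ for all $h\in H_\pi$. This forces $\beta\in B_-$. For if $\beta_K,\beta_J>0$ with $K\ne J$, take $h_K=e^{\beta_J}$, $h_J=e^{-\beta_K}$ and all other entries $1$. Then $b(h)=0$, whereas $b(1+h)>0$ by the inequality of arithmetic and geometric means.

Put $\sigma=\pi\vee\beta$. If $\rho\ge\pi$ and $\rho\not\ge\sigma$, then Lemma~\ref{lem:sign}(iii) gives $v(u_\rho)>-\infty$. So every null label is $\ge\sigma$.

\emph{Orders on the layers.} Let $F_1,\dots,F_N\in V'$ be the layers of $F$, at levels $c_1>\dots>c_N$. Choose an atom $x^j$ of $F_j$. Put $\Gamma_0=\Gamma\cap\ker b\supseteq H_\sigma$ and $V_0=V'\cap\cR(\Gamma_0)$. For $s\in\R$, define an order on $V_0$ by
\[
E\ge_{j,s}0\quad\Longleftrightarrow\quad v([x^j]E)<s\ \text{ or }\ [x^j]E>0 .
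\]
It is admissible for $\sigma$ and $\Gamma_0$. Its null labels are those $\rho$ with $\omega(\rho)+c_j<s$, where $\omega(\rho)=v(u_\rho)$. We claim the following.
\begin{quote}
$(*)$ Suppose that each $F_i$ with $i<j$ lies in some $I_\rho$ with $\omega(\rho)+c_j<s$. Then either $F_j>0$ and $v(F_j)\ge s$, or $F_j$ lies in some $I_\rho$ with $\omega(\rho)+c_j<s$ and $v(F_j)<s$.
\end{quote}
Let $\tau$ be relevant for $\ge_{j,s}$. Then $\tau^b\in\cT_\pi$ by (T), and $\tau^b(1)=\tau(1)$. An originally null label $\rho$ satisfies $\rho\ge\sigma$ and $\omega(\rho)=-\infty$. So $\tau$ vanishes on $I_\rho$, and layers of elements of $I_\rho$ lie in $I_\rho$. Hence $\tau^b$ is relevant for the original order. Since $\tau$ vanishes on $F_1,\dots,F_{j-1}$, we obtain $\tau(F_j)\ge0$.

The induction hypothesis applies to $[x^j]^{-1}F_j$. If $\beta\ne0$, then $\sigma$ has fewer blocks than $\pi$. If $\beta=0$, then $b$ is nonzero on some atom of $F$, so $N\ge2$ and $F_j$ has fewer atoms than $F$. This proves $(*)$.

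\emph{Summing the layers.} Let $s_0=\max_jv(F_j)$, and suppose first that $s_0$ is finite. Choose $\delta>0$ no larger than any gap $c_j-c_{j+1}$. Apply $(*)$ successively to $j=1,\dots,N$ with $s=s_0+\delta$. The first alternative never occurs, so $F_j\in I_{\rho_j}$ with $\omega(\rho_j)+c_j<s_0+\delta$. In particular, $\omega(\rho_i)+c_j<s_0$ for $i<j$. Therefore $(*)$ also applies to every $j$ with $s=s_0$. It shows that every layer of valuation $s_0$ is positive. Hence $F$ is positive with valuation $s_0$, and $F>0$ in the original order.

If $s_0=-\infty$, take $s$ below all finite numbers $\omega(\rho)+c_j$. Applying $(*)$ successively gives $F_j\in I_{\rho_j}$ with $\omega(\rho_j)=-\infty$. Let $\rho$ be the coarsest common refinement of all labels with $\omega=-\infty$; these do not include $\bot$. Then $F\in I_\rho$, and every null label is $\ge\rho$. By Lemma~\ref{lem:alg}(ii), $\omega(\rho)=-\infty$. In the balanced case $v(u_\pi)=0$, so $\rho\ne\pi$. Descent completes the proof.
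\end{proof}

\begin{theorem}\label{thm:cat}
Let $P,Q$ be stochastic matrices with $d$ columns and positive entries. Then $P$ majorizes $Q$ catalytically if and only if $\tau(P-Q)\ge0$ for every $\tau\in\cT$.
\end{theorem}

\begin{proof}
Let $\pi$ be the partition into singletons and $F=P-Q\in I_\pi$. Since the columns of a catalyst can be rescaled, catalytic majorization means that $RF\in C_\pi$ for some nonzero $R\in\cR_+$. In that case Proposition~\ref{prop:sound} gives $\tau(F)=\tau(RF)\ge0$ for every $\tau\in\cT$.

Suppose that there is no such $R$. By Zorn's lemma, choose a maximal $G$-invariant convex cone $M$ with $C_\pi\subseteq M\subseteq I_\pi$ that contains no $RF$ with $R\in\cR_+\setminus\{0\}$. If some $E\in I_\pi$ had $E\notin M$ and $-E\notin M$, maximality would give nonzero $R_1,R_2,S_1,S_2\in\cR_+$ with
\[
R_1F\in M+S_1E,\qquad R_2F\in M-S_2E .
\]
Then $(S_2R_1+S_1R_2)F\in M$, a contradiction. So $M$ is an admissible order on $I_\pi$ in which $F<0$. By Proposition~\ref{prop:complete}, some test is negative on $F$.
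\end{proof}

\subsection{The cases $d=2$ and $d=3$}
For $d=2$, Theorem~\ref{thm:cat} reduces to the criterion of Klimesh and Turgut, with an arbitrary positive reference distribution. Suppose that $P-Q\ne0$ in $\cR$. Then catalytic majorization is equivalent to strict inequality for the R\'enyi divergences of all orders in $[\frac12,\infty)$, in both directions. Indeed, a tie leads to the one-block partition, whose tests force $P-Q=0$. Conversely, for a nonzero direction the top layer is a single atom, and its coefficient is positive by the inequalities of large order.

For $d=3$, discontinuous directions are really needed. Put $z_t=(9,2^t,2^{-t})$. For $0<\theta<1$, let $P_\theta$ have as rows $\frac1{100}$ times each of
\[
z_0,\quad z_1,\quad z_{\theta/2},\quad(8,1,1),\quad(1,8,1),\quad(1,1,8),
\]
and a seventh row that makes it stochastic. For $0<\eps<\frac19$, let $Q_{\theta,\eps}$ have the rows $\eps z_\theta$ and $1-\eps z_\theta$.

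\begin{proposition}\label{prop:ex}
If $\theta$ is rational, then $P_\theta$ majorizes $Q_{\theta,\eps}$ in large samples for all small $\eps$. If $\theta$ is irrational, then for every $\eps$ even catalytic majorization fails.
\end{proposition}

\begin{proof}
Let $\theta$ be irrational and $b(x)=\log(x_1^2/(x_2x_3))$. Each $z_t$ has level $\log81$, and all other rows have level at most $\log64$. So the top layer of $P_\theta-Q_{\theta,\eps}$ is
\[
\tfrac1{100}\big([z_0]+[z_1]+[z_{\theta/2}]\big)-\eps[z_\theta].
\]
Choose a $\mathbb Q$-linear map $\psi:\R\to\R$ with $\psi(1)=0$ and $\psi(\theta)=1$. Put $b'(x)=\psi(\frac12\log_2(x_2/x_3))$. The four atoms above have $b'$-levels $0,0,\frac12,1$. Uniting the support of the exponent $(2,-1,-1)$ of $b$ gives the one-block partition, so $(\langle x_1,0\rangle^{b'})^b\in\cT$. This test takes the value $-1$.

Now let $\theta$ be rational with denominator $q$, and fix a large $n$. Choose $0\le k<2q$ with $k\equiv2n\pmod{2q}$. Then $i=(2n-k)\theta/2$ and $n-i-k$ are nonnegative integers. So $z_\theta^n=z_1^iz_{\theta/2}^kz_0^{n-i-k}$ is proportional to a row of $P_\theta^n$.

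For $1\le j<n$, write
\[
z_\theta^j=z_1^{\lfloor j\theta\rfloor}z_0^{j-\lfloor j\theta\rfloor}\,(1,2^t,2^{-t}),\qquad 0\le t<1 .
\]
Each coordinate of the last factor exceeds a tenth of its coordinate sum. So this factor is interior to the cone generated by $(8,1,1)$, $(1,8,1)$ and $(1,1,8)$. The rows of $P_\theta^{n-j-1}$ sum to $1$, so $z_\theta^j$ is interior to the cone generated by the rows of $P_\theta^n$.

Consequently, for small $\eps$, every row $(\eps z_\theta)^j(1-\eps z_\theta)^{n-j}$ with $1\le j\le n$ is a nonnegative combination of rows of $P_\theta^n$ with coefficients $O(\eps)$. Sending everything left over to the one remaining row gives $P_\theta^n\succeq Q_{\theta,\eps}^n$. For small $\eps$ this holds for two consecutive values of $n$, and hence for all large $n$.
\end{proof}

\begin{corollary}\label{cor:nodef}
Let $d\ge3$. On pairs of positive stochastic matrices with seven and two rows, neither large-sample nor catalytic majorization is first-order definable in $(\R,+,\cdot,\exp)$, even with parameters.
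\end{corollary}

\begin{proof}
Repeat a column if $d>3$. Definability would make $\mathbb Q\cap(0,1)$ definable, by Proposition~\ref{prop:ex}. But by Wilkie's theorem \cite{Wi}, every definable subset of $\R$ is a finite union of points and intervals.
\end{proof}

This excludes every criterion built from finitely many strict or non-strict inequalities between the divergences in $\cD$, or their derivatives and limits, by logical connectives and quantifiers over the real parameters.

\section{Conclusion}\label{sec:end}

Multivariate R\'enyi divergences determine the conversion rate between all finite experiments, whatever their supports. For positive matrices, their lexicographic refinements determine exact catalytic majorization.

Three questions are not settled here. The first is a criterion for $P^n\succeq Q^n$ at ties, with no additional samples. The tests in $\cT$ are necessary for it, and Corollary~\ref{cor:nodef} restricts the form an answer can take. The second is the extension of Theorem~\ref{thm:cat} to matrices with zero entries. The third is the rate between infinite experiments for which a nonsingular divergence is infinite on both.

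\end{document}
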